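\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\tu}{\tilde u}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Uniqueness and stability of semiconcave solutions with shocks for multidimensional compressible potential flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
\noindent{\small We consider the unsteady potential flow of a polytropic gas in any space dimension. The model couples the continuity equation to Bernoulli's law, a Hamilton-Jacobi equation for the velocity potential. For every adiabatic exponent $\gamma\ge2$, we prove that bounded weak solutions are unique under a one-sided condition of Oleinik type on the Hessian of the potential. Nothing is assumed on the strength, the number or the geometry of the shocks, nor on the Mach number. Vacuum and planar centered rarefaction waves are allowed. We also prove a stability estimate, in the Wasserstein distance for the density and a weighted $L^2$ norm for the potential, whose constant depends only on the one-sided bound. For $1<\gamma<2$, both results hold under an explicit bound on the ratio of the densities. The flow takes place in $\R^d$ or in a Lipschitz domain with impermeable walls.}

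\medskip
\centerline{\small\bf Résumé}
\noindent{\small Pour l'écoulement potentiel instationnaire d'un gaz polytropique d'exposant $\gamma\ge2$, en toute dimension, nous établissons l'unicité et la stabilité des solutions faibles à potentiel semi-concave, quelles que soient l'amplitude et la géométrie des chocs. Pour $1<\gamma<2$, ces résultats subsistent sous une borne explicite sur le rapport des densités.}

\medskip
\noindent{\small{\bf AMS Classification:} 35L65, 35L67, 35F21, 35A02, 76N10, 76H05.}\\
{\small{\bf Key words:} potential flow, multidimensional shocks, Oleinik's condition, semiconcavity, Hamilton-Jacobi equations, Wasserstein distance.}

\section{Introduction}\label{sec1}

\subsection{Physical motivation}

An inviscid isentropic gas with density $\rho$ and velocity $u=\nabla\phi$ obeys the conservation of mass
\begin{equation}\label{mass}
\left\{\begin{aligned}
&\rho_t+\dv(\rho\nabla\phi)=0&&\mbox{in }Q_T=\Omega\times(0,T),\\
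&\rho(x,0)=\rho^0(x)&&\mbox{in }\Omega,
\end{aligned}\right.
\end{equation}
and Bernoulli's law
\begin{equation}\label{bern}
\left\{\begin{aligned}
&\phi_t+\tfrac12|\nabla\phi|^2+h(\rho)=0&&\mbox{in }Q_T,\\
&\phi(x,0)=\phi^0(x)&&\mbox{in }\Omega,
\end{aligned}\right.
\qquad h(\rho)=\frac{\rho^{\gamma-1}}{\gamma-1}.
\end{equation}
Here $\gamma>1$, and $\Omega\subset\R^d$, $d\ge1$, is an open set with locally Lipschitz boundary, possibly $\R^d$ itself. The gas slips along $\partial\Omega$. The case $\gamma=2$ also describes irrotational shallow water.

Smooth solutions of (\ref{mass})-(\ref{bern}) solve the Euler equations. Once shocks appear, the system is a model in its own right, in which mass is conserved and $\phi$ stays continuous. It is a standard model of transonic aerodynamics and of shock reflection (see \cite{CF,EL}). Its weak solutions are not unique, because expansion shocks are among them. We address the following problem.

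\begin{quote}
{\em Find an admissibility condition which makes no reference to the location of the shocks, accepts the physical ones, and implies uniqueness for the Cauchy problem in dimension $d\ge2$.}
\end{quote}

For the Euler equations, the energy inequality is not such a condition \cite{CDK}, and several variational principles fail to select the classical solution \cite{CK,MP}. Uniqueness of a planar shock among vanishing viscosity limits is studied in \cite{CCVW}. The counterexamples rely on vorticity, and Elling \cite{E} conjectured that uniqueness holds for potential flow with the energy inequality. He describes this criterion as not quite satisfactory, but as the only simple one available in general function spaces. The energy is strictly convex only in the subsonic range, and the relative entropy method of \cite{E} compares a weak solution with a smooth one. In the presence of shocks, the uniqueness results for potential flow that we know of prescribe the wave pattern. This is the case for the smooth fronts of Majda and Thomann \cite{MT}, and for the self-similar regular reflections of Chen, Feldman and Xiang \cite{CFX}.

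One-sided bounds on derivatives give another type of condition. They imply uniqueness for convex Hamilton-Jacobi equations \cite{Dou,Kr}, for a class of scalar conservation laws \cite{Ho}, and for gas dynamics in one dimension \cite{O,LX}. In steady transonic flow, an upper bound on $\Delta\phi$ is a classical entropy condition and a source of compactness \cite{FN}. The closest multidimensional result is due to Hurd \cite{Hu}. It concerns equations $v_{tt}-\sum_i\partial_{x_i}a^i(x,t,v,\nabla v)=b$, under convexity assumptions on the $a^i$ and an upper Lipschitz bound in time on each $v_{x_k}$. The equation for $\phi$ is not of this form.

\subsection{Main results}

We use the one-sided condition
\begin{equation}\label{ole}
D^2_x\phi\le\lambda(t)I,\qquad(\gamma-1)\Delta\phi\le2\lambda(t).
\end{equation}
The first inequality implies the second up to a constant factor, so the second only serves to fix the constants. A weak solution is called {\em semiconcave} if, for a short time after each $t_0\in[0,T)$, it satisfies (\ref{ole}) with
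\begin{equation}\label{lam}
\lambda(t)=\frac{\kappa}{t-t_0}+\ell(t),\qquad0\le\kappa<1,\quad0\le\ell\in L^1.
\end{equation}
The precise definitions are in Section \ref{sec2}. Compressive shocks of any strength satisfy (\ref{ole}), and the singular term in (\ref{lam}) is large enough for every planar centered rarefaction wave (see Proposition \ref{sbv} and Remark \ref{fan}).

\begin{theorem}{\bf(Uniqueness of a semiconcave solution)}\label{main1}\\
Let $\gamma\ge2$, $0\le\rho^0\in L^\infty(\Omega)$ and $\phi^0\in Lip(\bar\Omega)$. Then (\ref{mass})-(\ref{bern}) has at most one semiconcave solution.
\end{theorem}

For two densities of equal finite mass, let $W_2^2(\rho,\trho)$ be the minimum of $\int|x-y|^2d\pi$ over the nonnegative measures $\pi$ with marginals $\rho\,dx$ and $\trho\,dy$.

\begin{theorem}{\bf(Stability)}\label{main2}\\
Let $\gamma\ge2$ and let $\Omega$ be bounded. Let $(\rho,\phi)$ and $(\trho,\tphi)$ be weak solutions with the same mass, and set $\psi=\phi-\tphi$ and
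$$\mathcal E=W_2^2(\rho,\trho)+\int_\Omega\Big(\trho^{\,2-\gamma}(\psi^+)^2+\rho^{2-\gamma}(\psi^-)^2\Big)dx.$$
Let $0\le s<t\le T$. If both solutions satisfy (\ref{ole}) on $(s,t)$, in the sense of Definition \ref{defO}, with $\lambda\in L^1(s,t)$, then
\begin{equation}\label{stab}
\mathcal E(t)\le\exp\Big(2\int_s^t\lambda(\tau)\,d\tau\Big)\,\mathcal E(s).
\end{equation}
\end{theorem}

At vacuum we agree that $0^0=1$, that $0^{2-\gamma}=\infty$ for $\gamma>2$, and that $\infty\cdot0=0$. For shallow water, $\mathcal E=W_2^2(\rho,\trho)+\|\phi-\tphi\|_{L^2}^2$. Theorem \ref{main1} has the following consequences.

\begin{corollary}{\bf(Uniqueness of flows with shocks)}\label{cor1}\\
Let $\gamma\ge2$ and let $\Omega$ be convex. For given data, there is at most one weak solution with the following properties for a.e.\ $t$:
\begin{itemize}
\item[(1)] $u(\cdot,t)\in SBV_{loc}(\Omega)$, and the absolutely continuous part of its gradient is at most $\ell(t)I$, for some $0\le\ell\in L^1(0,T)$;
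\item[(2)] its jumps are compressive: $(u^+-u^-)\cdot\nu\le0$, where the normal $\nu$ points to the $+$ side;
\item[(3)] its trace is tangent to $\partial\Omega$.
\end{itemize}
\end{corollary}

This covers all piecewise Lipschitz flows with compressive shocks, however the shocks cross each other or meet the walls. The two solutions being compared are not assumed to have the same pattern of shocks.

\begin{corollary}{\bf(Preservation of symmetries)}\label{cor2}\\
Let $\gamma\ge2$ and let $(\rho,\phi)$ be a semiconcave solution.
\begin{itemize}
\item[(1)] If a Euclidean isometry $S$ preserves $\Omega$, $\rho^0\circ S=\rho^0$ and $\phi^0\circ S=\phi^0+c$ for a constant $c$, then the same identities hold at all times.
\item[(2)] If $\Omega$ is a cone and $\rho^0$, $\phi^0$ are homogeneous of degrees $0$ and $1$, then $\rho$ and $\phi/t$ are functions of $x/t$.
\end{itemize}
\end{corollary}

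\noindent\underline{\bf Problem with $1<\gamma<2$.}\\
In this range we obtain the same conclusions when the ratio of the densities is at most an explicit number $R_\gamma$. For example $R_{7/5}>2.45$ and $R_{5/3}>8.4$. For uniqueness, a local bound is sufficient. The statements are given in Section \ref{sec5}.

\begin{rem}
We prove no existence theorem, and we do not claim that (\ref{ole})-(\ref{lam}) persists for general data. In particular we have not verified it for the reflection patterns of \cite{CF}. Our condition differs from the energy inequality, so Theorem \ref{main1} does not decide the conjecture of \cite{E} as formulated there.
\end{rem}

The proofs rest on a cancellation. By semiconcavity, the mean square distance between the particles of two flows grows at most at the rate $2\int\psi(\rho-\trho)$, up to a Gronwall term. Bernoulli's law gives the opposite rate for a suitably weighted $L^2$ norm of $\psi$. The weight depends on the sign of $\psi$, and this choice gives every nonlinear remainder the good sign.

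Several ingredients are classical. Coupling of trajectories is the method of Dobrushin \cite{Dob} and Loeper \cite{Lo}, and our use of semiconcavity along the coupling is the one behind the evolution variational inequalities of \cite{AGS}. Integral estimates for the difference of semiconcave solutions of a Hamilton-Jacobi equation appear in \cite{Dou,LT}. The pairing $\int\psi(\rho-\trho)$ is the one used by Lasry and Lions \cite{LL} for mean field games, where the two equations run in opposite directions of time.

\subsection{Organization of the paper}

Section \ref{sec2} contains the definitions and the representation of a solution by particle trajectories. In Section \ref{sec3} we prove the basic estimate, Proposition \ref{basic}, with a weight that is regularized at vacuum. The results above are deduced from it in Section \ref{sec4}. Section \ref{sec5} treats the exponents $1<\gamma<2$. The appendix, Section \ref{sec6}, extends the superposition principle to densities of infinite mass.

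\section{Notations and Preliminaries}\label{sec2}

We write $a^\pm=\max(\pm a,0)$ for a real number $a$, and $[F]_s^t=F(t)-F(s)$. The space $Lip$ consists of the functions, not necessarily bounded, that are Lipschitz continuous for the Euclidean distance. The open ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. We denote by $G$ the standard Gaussian density on $\R^d$. We set $G_\delta(x)=\delta^{-d}G(x/\delta)$ and $\rho_\delta=G_\delta*\rho$, the convolution being in $x$.

\subsection{Weak solution: definition and properties}

\begin{definition}{\bf(Weak solution)}\\
A pair $0\le\rho\in L^\infty(Q_T)$, $\phi\in Lip(\bar Q_T)$ is a weak solution of (\ref{mass})-(\ref{bern}) if Bernoulli's law holds a.e., $\phi(\cdot,0)=\phi^0$, and
$$\int_{Q_T}\rho\,(\chi_t+\nabla\phi\cdot\nabla\chi)\,dxdt+\int_\Omega\rho^0\chi(\cdot,0)\,dx=0\qquad\forall\chi\in C^1_c(\R^d\times[0,T)).$$
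\end{definition}

We set $u=\nabla\phi$ at the points of $Q_T$ where this spatial gradient exists, and $u=0$ elsewhere. We extend $\rho$ by zero outside $\Omega$. Then $\rho_t+\dv(\rho u)=0$ in all of $\R^d\times(0,T)$. Consequently $\rho$ has a representative which is weakly-$\star$ continuous from $[0,T]$ into $L^\infty(\R^d)$. We always use this representative.

\subsection{Semiconcave solution: definition and properties}

\begin{definition}{\bf(One-sided condition, semiconcave solution)}\label{defO}\\
Let $\lambda\ge0$ be measurable. A weak solution satisfies (\ref{ole}) on a time interval if, for a.e.\ $t$ in this interval:
\begin{itemize}
\item[{\bf(O1)}] for a.e.\ $x\in\Omega$ and all $y\in\bar\Omega$,
$$\phi(y,t)\le\phi(x,t)+u(x,t)\cdot(y-x)+\tfrac12\lambda(t)|y-x|^2;$$
\item[{\bf(O2)}] $(\gamma-1)\Delta\phi(\cdot,t)\le2\lambda(t)$ in $\mathcal D'(\Omega)$;
\item[{\bf(O3)}] the trace of $u(\cdot,t)$ is tangent to $\partial\Omega$.
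\end{itemize}
It is a semiconcave solution if, for every $t_0\in[0,T)$, it satisfies (\ref{ole}) on some interval $(t_0,t_1)$ with $\lambda$ of the form (\ref{lam}). Here $t_1$, $\kappa$ and $\ell$ may depend on $t_0$.
\end{definition}

When $\Omega$ is convex, {\bf(O1)} says exactly that $D^2_x\phi\le\lambda I$ in $\mathcal D'(\Omega)$. Condition {\bf(O3)} is the slip condition, and is empty for $\Omega=\R^d$. The trace exists by the next lemma, in which the time is fixed and omitted.

\begin{lemma}{\bf(Properties of the velocity)}\label{vel}\\
If {\bf(O1)} holds, then $u|_\Omega$ is the restriction of a field in $BV_{loc}(\R^d)$, and
\begin{equation}\label{osl}
(u(x)-u(y))\cdot(x-y)\le\lambda|x-y|^2\qquad\mbox{for a.e. }x,y\in\Omega.
\end{equation}
Let $A$ be the density of the absolutely continuous part of $Du$, let $q=\operatorname{tr}A$, and set $v_\delta(z)=(u(x+\delta z)-u(x))/\delta$. For a.e.\ $x\in\Omega$,
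\begin{equation}\label{diff}
\lim_{\delta\to0}\int_{\R^d}|v_\delta(z)-A(x)z|\,(1+|z|)\,G(z)\,dz=0.
\end{equation}
If {\bf(O2)} and {\bf(O3)} also hold, then $(\gamma-1)q\le2\lambda$ a.e., and
\begin{equation}\label{green}
-\int_\Omega u\cdot\nabla\chi\,dx\le\int_\Omega q\chi\,dx
\end{equation}
for every nonnegative $\chi\in Lip(\R^d)$ with compact support.
\end{lemma}

\noindent{\bf Proof.} Adding {\bf(O1)} to the same inequality with $x$ and $y$ exchanged gives (\ref{osl}). For $y\in\R^d$, set
$$\Phi(y)=\inf_x\Big\{\phi(x)+u(x)\cdot(y-x)+\tfrac12(\lambda+1)|y-x|^2\Big\},$$
where $x$ runs over the points at which {\bf(O1)} holds. This is finite because $\phi$ is Lipschitz, and $\Phi-\frac12(\lambda+1)|y|^2$ is concave. By {\bf(O1)} and the density of these points, $\Phi=\phi$ in $\bar\Omega$. Hence $\nabla\Phi\in BV_{loc}(\R^d)$ extends $u|_\Omega$, and the singular part of the measure $\Delta\phi$ is nonpositive. The Gauss-Green formula and {\bf(O3)} give (\ref{green}), while {\bf(O2)} gives the bound on $q$.

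A $BV$ function is differentiable in the $L^1$ sense almost everywhere \cite[Theorem 3.83]{AFP}. Since $u$ is bounded, this means that for a.e.\ $x\in\Omega$ there is a bounded function $\omega$, with $\omega(0^+)=0$, such that
$$\int_{B_N}|v_\delta(z)-A(x)z|\,dz\le N^{d+1}\omega(N\delta)\qquad\forall N,\delta>0.$$
Summing over the shells $N-1\le|z|<N$ gives (\ref{diff}).\fin

\begin{proposition}{\bf(Compressive shocks satisfy the condition)}\label{sbv}\\
Let $\Omega$ be convex. Suppose that $u(\cdot,t)\in SBV_{loc}(\Omega)$ has compressive jumps, and that the absolutely continuous part $A$ of its gradient satisfies $A\le\lambda I$ and $(\gamma-1)\operatorname{tr}A\le2\lambda$. Then {\bf(O1)} and {\bf(O2)} hold at time $t$.
\end{proposition}

\noindent{\bf Proof.} The measure $Du=D^2_x\phi$ is symmetric. So the density $(u^+-u^-)\otimes\nu$ of its jump part equals $((u^+-u^-)\cdot\nu)\,\nu\otimes\nu$, which is a nonpositive matrix. Hence $D^2_x\phi\le A\,dx$.\fin

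\begin{rem}\label{fan}
Across a shock of normal speed $V$, the mass flux $\rho^\pm(u^\pm\cdot\nu-V)$ is continuous. If it is positive, then $(u^+-u^-)\cdot\nu<0$ is equivalent to $\rho^+>\rho^-$. Thus ``compressive'' is the usual entropy condition of potential flow: the density increases along the flow.

In a planar centered rarefaction wave, with sound speed $c=\rho^{(\gamma-1)/2}$, we have $u_1\pm c=x_1/t$, and $u_1\mp2c/(\gamma-1)$ is constant. Hence $D^2_x\phi=\frac{2}{(\gamma+1)t}\,e_1\otimes e_1$, and (\ref{ole}) holds with $\lambda=\kappa/t$, where
$$\kappa=\frac{\max(2,\gamma-1)}{\gamma+1}<1.$$
Every planar Riemann solution made of constant states, compressive shocks and such waves is therefore semiconcave, whatever its amplitude.
\end{rem}

\subsection{Eulerian-Lagrangian relation}

\begin{proposition}{\bf(Representation by trajectories)}\label{sup}\\
For every weak solution there is a $\sigma$-finite measure $\eta$ on $C([0,T];\R^d)$ with the following two properties. For every $t$, the image of $\eta$ under $X\mapsto X(t)$ is $\rho(x,t)\,dx$. Moreover, $\eta$-a.e.\ curve $X$ is Lipschitz, lies in $\bar\Omega$, and satisfies $\dot X(t)=u(X(t),t)$ for a.e.\ $t$.
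\end{proposition}

\noindent{\bf Proof.} For finite mass, this is Ambrosio's superposition principle. The general case is proved in Section \ref{sec6}.\fin

Let $\eta$ and $\tilde\eta$ represent two weak solutions. A {\em coupling} is a measure $\Pi$ on pairs of curves $(X,Y)$ with marginals $\eta$ and $\tilde\eta$. Let $s$ be a time, and let $\pi$ be a measure with marginals $\rho(x,s)dx$ and $\trho(y,s)dy$. Disintegrating $\eta$ and $\tilde\eta$ with respect to the position at time $s$ gives probability measures $\eta_x$ and $\tilde\eta_y$. Then
\begin{equation}\label{glue}
\Pi=\int\eta_x\otimes\tilde\eta_y\;d\pi(x,y)
\end{equation}
is a coupling under which $(X(s),Y(s))$ is distributed according to $\pi$.

\section{The approximate estimate}\label{sec3}

Let $(\rho,\phi)$ and $(\trho,\tphi)$ be two weak solutions, and let $L$ be a common Lipschitz constant of $\phi$ and $\tphi$. We set
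$$\psi=\phi-\tphi,\qquad\sigma=\rho-\trho,\qquad H=h(\rho)-h(\trho).$$
The difference of the two Bernoulli laws can be written, a.e., in either of the forms
\begin{equation}\label{psi}
\psi_t+\tu\cdot\nabla\psi=-\tfrac12|\nabla\psi|^2-H,\qquad
\psi_t+u\cdot\nabla\psi=\tfrac12|\nabla\psi|^2-H.
\end{equation}
We treat two situations together. The first serves for stability and the second for uniqueness.
\begin{itemize}
\item[{\bf(S)}] $\Omega$ is bounded, the masses are equal, $\Pi$ is any coupling, and $k=0$.
\item[{\bf(U)}] The initial data are equal, $\Pi$ is a coupling with $X(0)=Y(0)$ a.e., and $k=1$.
\end{itemize}
In case {\bf(U)}, such a coupling exists by (\ref{glue}), and we have
\begin{equation}\label{small}
|X(t)-Y(t)|\le2Lt,\qquad|\psi(x,t)|\le2Lt.
\end{equation}
Define
$$\zeta(x)=e^{-k|x|},\qquad D(t)=\int\zeta(X(t))\,|X(t)-Y(t)|^2\,d\Pi.$$
In both cases $\zeta\in L^1(\Omega)$, and $\psi$ and $X-Y$ are bounded. Thus all the integrals below are finite. The letter $C$ denotes constants that may depend on the two solutions, but not on $s$, $t$, $\delta$ or $\eps$.

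For $\gamma\ge2$ and $0<\eps\le1$, we introduce the weight
$$m_\eps(r)=\frac1{h'(r+\eps)}=(r+\eps)^{2-\gamma}$$
and the functional
$$E_\eps=D+\int_\Omega\zeta\Big(m_\eps(\trho)(\psi^+)^2+m_\eps(\rho)(\psi^-)^2\Big)dx.$$
Since the densities are bounded,
\begin{equation}\label{coer}
\int_\Omega\zeta\psi^2\,dx\le CE_\eps.
\end{equation}

\begin{proposition}\label{basic}
Let $\gamma\ge2$. If both solutions satisfy (\ref{ole}) on $(s,t)$ with $\lambda\in L^1(s,t)$, then
\begin{equation}\label{basiceq}
[E_\eps]_s^t\le\int_s^t\Big((2\lambda+Ck)E_\eps+2\eps\int_\Omega\zeta|\psi|\,dx\Big)d\tau.
\end{equation}
\end{proposition}

The proof uses two lemmas, both valid for all $\gamma>1$.

\begin{lemma}{\bf(Separation of the particles)}\label{traj}\\
If both solutions satisfy (\ref{ole}) on $(s,t)$ with $\lambda\in L^1(s,t)$, then
$$[D]_s^t\le\int_s^t\Big((2\lambda+Ck)D+Ck\int_\Omega\zeta\psi^2\,dx+2\int_\Omega\zeta\psi\sigma\,dx\Big)d\tau.$$
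\end{lemma}

\noindent{\bf Proof.} The distributions of $X(\tau)$ and $Y(\tau)$ are absolutely continuous. Hence, for $\Pi$-a.e.\ pair and a.e.\ $\tau$, we may apply {\bf(O1)} to $\phi$ at $X=X(\tau)$ and to $\tphi$ at $Y=Y(\tau)$:
\begin{align*}
u(X)\cdot(X-Y)&\le\phi(X)-\phi(Y)+\tfrac12\lambda|X-Y|^2,\\
-\tu(Y)\cdot(X-Y)&\le\tphi(Y)-\tphi(X)+\tfrac12\lambda|X-Y|^2.
\end{align*}
The sum of the left sides is $\frac12\frac d{d\tau}|X-Y|^2$. Since $|\frac d{d\tau}\zeta(X)|\le kL\zeta(X)$, we get
\begin{equation}\label{pair}
\frac d{d\tau}\Big(\zeta(X)|X-Y|^2\Big)\le(2\lambda+kL)\,\zeta(X)|X-Y|^2+2\zeta(X)\big(\psi(X)-\psi(Y)\big).
\end{equation}
By the marginal property of $\Pi$,
$$\int\zeta(X)\big(\psi(X)-\psi(Y)\big)d\Pi=\int_\Omega\zeta\psi\sigma\,dx+\int\big(\zeta(Y)-\zeta(X)\big)\psi(Y)\,d\Pi.$$
The last integral vanishes if $k=0$. If $k=1$, then (\ref{small}) gives
$$|\zeta(X)-\zeta(Y)|\le e^{LT}|X-Y|\sqrt{\zeta(X)\zeta(Y)},$$
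so this integral is at most $\frac12e^{LT}\big(D+\int_\Omega\zeta\psi^2\trho\,dx\big)$. We conclude by integrating (\ref{pair}) with respect to $\tau$ and $\Pi$.\fin

The weight $m_\eps(\rho)$ is discontinuous at the shocks, and the chain rule does not apply to it. The next lemma shows that the defect has a sign. We use the commutator of DiPerna and Lions \cite{DL}. It need not tend to zero in $L^1$ here, but it is bounded on one side. For $f\in C^1([0,\infty))$ we write
$$f^*(r)=f(r)-rf'(r).$$
By a {\em test function} we mean a nonnegative $\chi\in Lip(\bar\Omega\times[s,t])$ such that $e^{|x|}(\chi+|\chi_t|+|\nabla\chi|)$ is bounded.

\begin{lemma}{\bf(Decreasing functions of the density are sub-solutions)}\label{ren1}\\
Let $(\rho,\phi)$ satisfy (\ref{ole}) on $(s,t)$ with $\lambda\in L^1(s,t)$. Let $f\in C^1([0,\infty))$ with $f\ge0$ and $f'\le0$. Then, for every test function $\chi$,
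\begin{equation}\label{ren}
\Big[\int_\Omega f(\rho)\chi\,dx\Big]_s^t\le\int_s^t\!\!\int_\Omega\Big(f(\rho)(\chi_t+u\cdot\nabla\chi)+\frac{2\lambda}{\gamma-1}f^*(\rho)\chi\Big)dxd\tau.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} By truncation and extension, we may assume that $\chi$ is Lipschitz with compact support in $\R^d\times[s,t]$. The function $\rho_\delta$ is Lipschitz in space and time. For $x\in\Omega$, set $r_\delta=\partial_t\rho_\delta+u\cdot\nabla\rho_\delta$. The continuity equation and the identity $\nabla G(z)=-zG(z)$ give
\begin{align*}
r_\delta(x)&=\int\nabla G_\delta(x-y)\cdot\big(u(x)-u(y)\big)\rho(y)\,dy\\
&=-\int z\cdot v_\delta(z)\,\rho(x+\delta z)\,G(z)\,dz.
\end{align*}
Only the points $x+\delta z\in\Omega$ contribute, and there $z\cdot v_\delta(z)\le\lambda|z|^2$ by (\ref{osl}). Using also (\ref{diff}) at the Lebesgue points of $\rho$, we obtain, for a.e.\ time,
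\begin{equation}\label{comm}
r_\delta\ge-d\lambda\|\rho\|_\infty\qquad\mbox{and}\qquad r_\delta\to-\rho q\qquad\mbox{a.e. in }\Omega.
\end{equation}
The chain rule for $\rho_\delta$ yields
$$\Big[\int_\Omega f(\rho_\delta)\chi\,dx\Big]_s^t=\int_s^t\!\!\int_\Omega f(\rho_\delta)(\chi_t+u\cdot\nabla\chi)\,dxd\tau+\int_s^tI_\delta\,d\tau,$$
where, by (\ref{green}) and $f\ge0$,
$$I_\delta=\int_\Omega\Big(f'(\rho_\delta)r_\delta\chi-u\cdot\nabla\big(f(\rho_\delta)\chi\big)\Big)dx\le\int_\Omega\big(f'(\rho_\delta)r_\delta+f(\rho_\delta)q\big)\chi\,dx.$$
By (\ref{comm}), $f'\le0$ and the upper bound on $q$, the last integrand is at most $C\lambda\chi$. It converges a.e.\ to $f^*(\rho)q\chi$. Since $f^*\ge0$, Fatou's lemma gives
$$I_\delta\le C\lambda,\qquad\limsup_{\delta\to0}I_\delta\le\frac{2\lambda}{\gamma-1}\int_\Omega f^*(\rho)\chi\,dx.$$
We apply Fatou's lemma once more, in time. The other terms converge because $\rho_\delta(\cdot,\tau)\to\rho(\cdot,\tau)$ boundedly and a.e.\ for every $\tau$, including $\tau=s$ and $\tau=t$.\fin

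\noindent{\bf Proof of Proposition \ref{basic}.} Since $\gamma\ge2$, the function $m_\eps$ is positive and nonincreasing, and
\begin{equation}\label{m1}
m_\eps^*(r)=\Big(1+(\gamma-2)\frac r{r+\eps}\Big)m_\eps(r)\le(\gamma-1)m_\eps(r).
\end{equation}
Moreover $h$ is increasing and convex. Therefore $H\ge h(\rho)-h(\trho+\eps)\ge h'(\trho+\eps)(\sigma-\eps)$, that is,
\begin{equation}\label{m2}
m_\eps(\trho)H\ge\sigma-\eps.
\end{equation}
We apply Lemma \ref{ren1} to $(\trho,\tphi)$, with $f=m_\eps$ and $\chi=\zeta(\psi^+)^2$. By the first equation in (\ref{psi}),
$$\chi_t+\tu\cdot\nabla\chi\le kL\chi-\zeta\psi^+|\nabla\psi|^2-2\zeta\psi^+H.$$
Drop the gradient term and set $P=\int_\Omega\zeta m_\eps(\trho)(\psi^+)^2dx$. Using (\ref{m1}) and (\ref{m2}), we find
$$[P]_s^t\le\int_s^t\Big((2\lambda+kL)P-2\int_\Omega\zeta\psi^+(\sigma-\eps)\,dx\Big)d\tau.$$
Exchanging the two solutions changes the signs of $\psi$ and $\sigma$. So $\tilde P=\int_\Omega\zeta m_\eps(\rho)(\psi^-)^2dx$ satisfies
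$$[\tilde P]_s^t\le\int_s^t\Big((2\lambda+kL)\tilde P+2\int_\Omega\zeta\psi^-(\sigma+\eps)\,dx\Big)d\tau.$$
We add these two inequalities to that of Lemma \ref{traj}. The terms containing $\sigma$ cancel, because $\psi=\psi^+-\psi^-$. With (\ref{coer}), this gives (\ref{basiceq}).\fin

\section{Proofs of Theorems \ref{main1}, \ref{main2}}\label{sec4}

\subsection{Proof of Theorem \ref{main1}}

Take two semiconcave solutions with the same data. By continuity in time, there is a largest $t_0$ such that they agree on $[0,t_0]$. Suppose that $t_0<T$. We translate time and shorten the interval. We may then assume that $t_0=0$, and that both solutions satisfy (\ref{ole}) on $(0,T)$ with the same function $\lambda=\kappa/t+\ell$, where $\kappa<1$.

We are in case {\bf(U)}. By (\ref{small}),
$$E_\eps(s)\le C_\eps s^2,\qquad\int_\Omega\zeta|\psi(\cdot,\tau)|\,dx\le C\tau,$$
where $C_\eps$ depends on $\eps$ but not on $s$. We also have $\exp\int_\tau^t(2\lambda+C)\le C(t/\tau)^{2\kappa}$. Proposition \ref{basic} and Gronwall's lemma give, for $0<s<t\le T$,
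$$E_\eps(t)\le CC_\eps\,t^{2\kappa}s^{2-2\kappa}+C\eps\,t^{2\kappa}\int_s^t\tau^{1-2\kappa}d\tau.$$
Since $\kappa<1$, letting $s\to0$ yields $E_\eps(t)\le C\eps t^2$. We then use (\ref{coer}) and let $\eps\to0$, which gives $\psi=0$. Bernoulli's law implies $\rho=\trho$ a.e., and hence at every time by weak continuity. This contradicts the maximality of $t_0$.\fin

\subsection{Proof of Theorem \ref{main2}}

We use case {\bf(S)}. Let $\Pi$ be given by (\ref{glue}), with $\pi$ optimal at time $s$. Then $E_\eps(s)\le\mathcal E(s)$, and $D(t)\ge W_2^2(\rho(t),\trho(t))$. Proposition \ref{basic} with $k=0$ and Gronwall's lemma give
$$E_\eps(t)\le\exp\Big(2\int_s^t\lambda\,d\tau\Big)\big(\mathcal E(s)+C\eps\big).$$
As $\eps\downarrow0$, we have $m_\eps(r)\uparrow r^{2-\gamma}$ for every $r\ge0$. So (\ref{stab}) follows by monotone convergence.\fin

\subsection{Proofs of Corollaries \ref{cor1}, \ref{cor2}}

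By Proposition \ref{sbv}, a solution as in Corollary \ref{cor1} is semiconcave, with $\kappa=0$ and $\lambda=\max(1,(\gamma-1)d/2)\,\ell$. So Theorem \ref{main1} applies.

For Corollary \ref{cor2}, consider the pairs
$$\big(\rho(Sx,t),\,\phi(Sx,t)-c\big)\qquad\mbox{and}\qquad\big(\rho(ax,at),\,a^{-1}\phi(ax,at)\big),\quad0<a<1.$$
Under the respective assumptions, each is a weak solution with data $(\rho^0,\phi^0)$. Each is semiconcave, since replacing $\lambda(t)$ by $a\lambda(at)$ preserves the form (\ref{lam}) and the value of $\kappa$. Hence each coincides with $(\rho,\phi)$.\fin

\section{Problem with $1<\gamma<2$}\label{sec5}

\subsection{Brief physical motivation}

Air corresponds to $\gamma=7/5$, and a monatomic gas to $\gamma=5/3$. For such exponents $h$ is concave and (\ref{m2}) fails. We restore it by using a weight that depends on both densities. Part of this weight is then transported by $u$, and the second equation in (\ref{psi}) produces a gradient term of the wrong sign. This term can be absorbed as long as the compression is not too strong.

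\subsection{Statement of the main results for $1<\gamma<2$}

Let $R=R_\gamma>1$ be the solution of
\begin{equation}\label{R}
R^{2-\gamma}-R^{-|\gamma-3/2|}=2(\gamma-1).
\end{equation}
It exists and is unique, because the left side increases strictly from $0$ to $\infty$ on $[1,\infty)$. We have $R_{7/5}>2.45$, $R_{3/2}=4$, $R_{5/3}>8.4$, and $R_\gamma\to\infty$ as $\gamma\to2$. Define $\theta\in[1/2,1)$ and the weight $m$ by
$$\frac{\theta}{1-\theta}=R^{|\gamma-3/2|},\qquad m(a,b)=\theta M(a)+(1-\theta)M(b),\qquad M(a)=a^{2-\gamma}.$$
We use one of the following two conditions on a density. In the first, $r>0$ is a given number.
\begin{itemize}
\item[{\bf(D1)}] $r\le\rho\le Rr$ a.e.\ in $Q_T$.
\item[{\bf(D2)}] $\rho$ has a positive lower bound, and there is $\varrho>0$ such that $\operatorname{ess\,sup}\rho\le\sqrt R\,\operatorname{ess\,inf}\rho$ on every nonempty set $Q_T\cap\big(B_\varrho(x)\times(t,t+\varrho)\big)$.
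\end{itemize}
Condition {\bf(D2)} limits the jumps of the density but not its overall variation. Neither condition restricts the velocity.

\begin{theorem}{\bf(Uniqueness)}\label{main3}\\
Let $1<\gamma<2$. Two semiconcave solutions with the same data coincide if both satisfy {\bf(D1)} with the same $r$, or if both satisfy {\bf(D2)}.
\end{theorem}

\begin{theorem}{\bf(Stability)}\label{main4}\\
Let $1<\gamma<2$. For two solutions satisfying {\bf(D1)} with the same $r$, Theorem \ref{main2} holds with
$$\mathcal E=W_2^2(\rho,\trho)+\int_\Omega\Big(m(\rho,\trho)(\psi^+)^2+m(\trho,\rho)(\psi^-)^2\Big)dx.$$
\end{theorem}

\subsection{Preliminary results}

The weights are now increasing in the density, so we need a substitute for Lemma \ref{ren1}. We regularize the velocity by a mass-weighted average, as in \cite[Section 8.1]{AGS}.

\begin{lemma}{\bf(Sub-solutions away from vacuum)}\label{ren2}\\
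Let $(\rho,\phi)$ satisfy (\ref{ole}) on $(s,t)$ with $\lambda\in L^1(s,t)$, and let $\rho$ have a positive lower bound in $Q_T$. Let $f\in C^1([0,\infty))$ be such that $f^*\ge0$, and $f^*=0$ near $0$. Then (\ref{ren}) holds for every test function.
\end{lemma}

\noindent{\bf Proof.} Again we take $\chi$ with compact support in $\R^d\times[s,t]$. We have $\rho_\delta>0$ everywhere. The field $w_\delta=G_\delta*(\rho u)/\rho_\delta$ is smooth in $x$ and bounded by $\|u\|_\infty$, and $\partial_t\rho_\delta+\dv(\rho_\delta w_\delta)=0$. Hence
\begin{equation}\label{favre}
\partial_tf(\rho_\delta)+\dv\big(f(\rho_\delta)w_\delta\big)=f^*(\rho_\delta)\dv w_\delta\qquad\mbox{in }\R^d\times(s,t).
\end{equation}
Fix $x\in\R^d$ and a time at which {\bf(O1)}-{\bf(O3)} hold. Let $p(dz)=\rho(x+\delta z)G(z)\,dz/\rho_\delta(x)$, which is a probability measure. Differentiating the Gaussian, we find
\begin{align*}
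\dv w_\delta(x)&=\int z\cdot v_\delta\,dp-\int z\,dp\cdot\int v_\delta\,dp\\
&=\frac12\iint(z-z')\cdot\big(v_\delta(z)-v_\delta(z')\big)\,p(dz)\,p(dz').
\end{align*}
By the second expression and (\ref{osl}),
$$\dv w_\delta\le\lambda\int|z|^2dp\le\frac{d\lambda\|\rho\|_\infty}{\rho_\delta}.$$
Since $0\le f^*(a)\le Ca$ on $[0,\|\rho\|_\infty]$, the right side of (\ref{favre}) is at most $C\lambda$.

By the first expression and (\ref{diff}), $\dv w_\delta\to q$ a.e.\ in $\Omega$. So the right side of (\ref{favre}) tends to $f^*(\rho)q\le\frac{2\lambda}{\gamma-1}f^*(\rho)$ there. At a point outside $\bar\Omega$ we have $\rho_\delta\to0$, so it vanishes for small $\delta$.

Finally, $f(0)=f^*(0)=0$. Thus $f(\rho_\delta)$ and $f(\rho_\delta)w_\delta$ converge boundedly and a.e.\ to $f(\rho){\bf1}_\Omega$ and $f(\rho)u{\bf1}_\Omega$. We multiply (\ref{favre}) by $\chi$, integrate, and conclude by Fatou's lemma.\fin

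\begin{lemma}{\bf(Splitting of the weight)}\label{alg}\\
Let $r>0$. There are two functions $f,g$ satisfying the assumptions of Lemma \ref{ren2} such that, for all $a,b\in[r,Rr]$:
\begin{itemize}
\item[(i)] $f(a)+g(b)=m(a,b)$ and $f^*(a)+g^*(b)=(\gamma-1)m(a,b)$;
\item[(ii)] $0\le f(a)\le g(b)$;
\item[(iii)] $m(a,b)\,(h(a)-h(b))\ge a-b$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Let $c_r=(\gamma-1)M(r)$. On $[r,Rr]$ we set
$$f=\theta(M-c_r),\qquad g=(1-\theta)M+\theta c_r.$$
Since $M^*=(\gamma-1)M$, we get (i), and $f^*,g^*\ge0$ on this interval. The inequality $f^*\ge0$ means that $f(a)/a$ is nonincreasing. We extend $f(a)/a$ to a nonincreasing $C^1$ function on $[0,\infty)$ which is constant near $0$, and we do the same for $g$. The assumptions of Lemma \ref{ren2} then hold.

Clearly $f\ge0$ on $[r,Rr]$. By (\ref{R}) and the definition of $\theta$,
$$f(a)\le\theta M(r)\big(R^{2-\gamma}-(\gamma-1)\big)=\theta M(r)\big(R^{-|\gamma-3/2|}+\gamma-1\big)\le g(b).$$
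This is (ii).

For (iii), take $\alpha<\beta$ in $[r,Rr]$. Since $Mh'=1$, the quotient $(\beta-\alpha)/(h(\beta)-h(\alpha))$ is the mean of $M$ on $[\alpha,\beta]$ with respect to $dh$. We change to the variable
$$\xi=\frac{M-M(\alpha)}{M(\beta)-M(\alpha)}\in[0,1].$$
The normalized measure $dh$ becomes $n(\xi)\,d\xi$, where $n$ is proportional to $h'(a)/M'(a)=a^{2\gamma-3}/(2-\gamma)$. Thus
$$\frac{\max n}{\min n}\le R^{|2\gamma-3|}=\frac{\theta^2}{(1-\theta)^2},$$
and therefore
$$\int_0^1(\xi-\theta)\,n\,d\xi\le\frac{(1-\theta)^2}2\max n-\frac{\theta^2}2\min n\le0.$$
The same argument applies to $1-\xi$. So the mean of $\xi$ lies in $[1-\theta,\theta]$, which says that
$$m(\alpha,\beta)\le\frac{\beta-\alpha}{h(\beta)-h(\alpha)}\le m(\beta,\alpha).$$
The left inequality gives (iii) for $a<b$, and the right one gives it for $a>b$.\fin

\subsection{Proofs of Theorems \ref{main3}, \ref{main4}}

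We keep the setting of Section \ref{sec3}, and replace $E_\eps$ by
$$E=D+\int_\Omega\zeta\Big(m(\rho,\trho)(\psi^+)^2+m(\trho,\rho)(\psi^-)^2\Big)dx.$$
The densities have a positive lower bound, so (\ref{coer}) holds for $E$. Suppose that both solutions satisfy (\ref{ole}) on $(s,t)$ with $\lambda\in L^1(s,t)$.

\medskip
\noindent\underline{\bf A local inequality.} Let $\omega=\omega(x)\ge0$ be bounded and Lipschitz. Assume that, for some $r>0$, both densities lie in $[r,Rr]$ on $(\Omega\cap\operatorname{supp}\omega)\times[s,t]$. Take $f,g$ from Lemma \ref{alg}, and let $\chi=\zeta\omega(\psi^+)^2$. We apply Lemma \ref{ren2} to $f(\rho)$ and to $g(\trho)$, and add the results. Writing $m=m(\rho,\trho)$, we get from (\ref{psi}) and (i) that
\begin{align*}
\Big[\int_\Omega m\chi\,dx\Big]_s^t\le\int_s^t\!\!\int_\Omega\Big(&2\lambda m\chi+(\psi^+)^2\big(f(\rho)u+g(\trho)\tu\big)\cdot\nabla(\zeta\omega)\\
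&+\zeta\omega\psi^+\big(f(\rho)-g(\trho)\big)|\nabla\psi|^2-2\zeta\omega\psi^+mH\Big)dxd\tau.
\end{align*}
By (ii), the term containing $|\nabla\psi|^2$ is nonpositive. By (iii), $mH\ge\sigma$. Hence
\begin{equation}\label{local}
\Big[\int_\Omega m\chi\,dx\Big]_s^t\le\int_s^t\!\!\int_\Omega\Big((2\lambda+kL)m\chi+L|\nabla\omega|\,\zeta m(\psi^+)^2-2\zeta\omega\psi^+\sigma\Big)dxd\tau.
\end{equation}
The number $r$ no longer appears in this inequality.

\medskip
\noindent{\bf Proof of Theorem \ref{main4}.} Under {\bf(D1)} we may take $\omega=1$. We add (\ref{local}), the same inequality with the two solutions exchanged, and the inequality of Lemma \ref{traj}. The terms containing $\sigma$ cancel, and
\begin{equation}\label{final}
[E]_s^t\le\int_s^t(2\lambda+Ck)\,E\,d\tau.
\end{equation}
In case {\bf(S)}, with a coupling that is optimal at time $s$, we have $E(s)=\mathcal E(s)$ and $E(t)\ge\mathcal E(t)$. Gronwall's lemma gives (\ref{stab}).\fin

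\noindent{\bf Proof of Theorem \ref{main3}.} As in Section \ref{sec4}, we start from the last time at which the solutions agree. So we are in case {\bf(U)}, with $\lambda=\kappa/t+\ell$, and $T$ may be taken as small as we wish. Under {\bf(D1)}, inequality (\ref{final}) has just been proved.

Assume {\bf(D2)}, with the same $\varrho$ for both solutions, and take $T\le\varrho$. Let $B$ be a ball of radius $\varrho$ which meets $\Omega$. On $(B\cap\Omega)\times[0,T]$, each density takes its values in a closed interval whose endpoints have ratio $\sqrt R$. By weak continuity in time, both intervals contain the essential values of $\rho^0$ on $B\cap\Omega$. They therefore intersect, and their union lies in an interval $[r,Rr]$.

Choose a smooth partition of unity $(\omega_j)$ of $\R^d$, with each $\omega_j$ supported in a ball of radius $\varrho$, and with $\sum_j|\nabla\omega_j|$ bounded. We sum (\ref{local}) over $j$. Adding the symmetric inequality and that of Lemma \ref{traj}, we obtain (\ref{final}) with $k=1$.

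In both cases, Gronwall's lemma and (\ref{small}) give
$$E(t)\le C(t/s)^{2\kappa}E(s)\le Ct^{2\kappa}s^{2-2\kappa},\qquad0<s<t.$$
Letting $s\to0$, we get $\psi=0$. Bernoulli's law then gives $\rho=\trho$.\fin

\section{Appendix: Proof of Proposition \ref{sup}}\label{sec6}

We use the following case of \cite[Theorem 8.2.1]{AGS}. Let $b$ be a bounded Borel vector field on $\R^d\times[0,T]$. Let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous family of nonnegative measures, of constant finite mass, with $\partial_t\mu+\dv(b\mu)=0$. Then there is a finite measure on $C([0,T];\R^d)$, concentrated on the absolutely continuous integral curves of $b$, whose marginal at each time $t$ is $\mu_t$.

Fix $L>\sup|u|$. Let $\mathcal C$ be the set of bounded, nonnegative, weakly-$\star$ continuous solutions of $\rho_t+\dv(\rho u)=0$ in $\R^d\times[0,T]$, for the given field $u$.

\medskip
\noindent{\bf Step 1: representation in a ball.} Let $\rho\in\mathcal C$ and $N>0$. We claim that there is a finite measure on integral curves of $u$ whose marginals $\rho'(x,t)\,dx$ satisfy $\rho'\le\rho$, with equality in $B_N\times[0,T]$.

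Let $K=\{(x,t):|x|+Lt<N+3LT\}$. We approximate ${\bf1}_K$ by nonincreasing functions of $|x|+Lt$. Since $|u|<L$, this shows that
$$\partial_t(\rho{\bf1}_K)+\dv(\rho u{\bf1}_K)=-\Lambda,$$
where $\Lambda$ is a nonnegative measure on $\R^d\times(0,T)$, carried by the lateral boundary of $K$. The function $t\mapsto\int\rho{\bf1}_K\,dx$ is continuous. So $\Lambda$ is finite and gives no mass to any time slice. It follows that
$$\mu_t=(\rho{\bf1}_K)(\cdot,t)\,dx+\Lambda\big(\,\cdot\times(0,t)\big)$$
is narrowly continuous and has constant mass. The second term is carried by $\{x:(x,t)\notin K\}$. Therefore $\mu$ solves the continuity equation with the field $b=u{\bf1}_K$.

We apply the result quoted above, and keep only the curves that start in $B_{N+LT}$. These curves stay in $K$. Hence they are integral curves of $u$, and their marginals are bounded by $\rho$. Every curve which meets $B_N$ starts in $B_{N+LT}$, so the marginals equal $\rho$ in $B_N$. This proves the claim.

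\medskip
\noindent{\bf Step 2: exhaustion.} The function $\rho'$ of Step 1 belongs to $\mathcal C$, since it is carried by integral curves of $u$. Hence $\rho-\rho'\in\mathcal C$, and it vanishes in $B_N\times[0,T]$. We apply Step 1 to $\rho$ with $N=1$, then to the remainder with $N=2$, and so on. The sum $\eta$ of the resulting measures has marginals $\rho(x,t)\,dx$. Finally, $\rho$ vanishes outside $\Omega$. So $\eta$-a.e.\ curve lies in $\bar\Omega$ at all rational times, and by continuity at all times.\fin

\end{document}
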